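\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\nn}{\nonumber}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\te}{\mathtt{e}}
\newcommand{\tk}{\mathtt{k}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\tE}{\mathtt{E}}
\newcommand{\tO}{\mathtt{\Omega}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Electric Carrollian massive gravity\\ and the survival of third-way consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dedeo\u{g}lu, Sar{\i}o\u{g}lu and Zorba have shown that the magnetic Carroll limit of minimal massive gravity (MMG) loses both the massive graviton and the third-way coupling. We extend their analysis to any number $N$ of flavors and to the electric limit. With their weights, the magnetic limit of a generic Chern--Simons-like gravity is, off shell, a Carroll Chern--Simons theory with decoupled auxiliary fields. The electric limit exists for every Chern--Simons-like model. We study it for two infinite towers, which contain topologically, general, minimal and exotic massive gravity. It has $N-2$ local degrees of freedom on regular backgrounds, and it determines its relativistic parent. For the third-way tower it gives an equation for the Carroll geometry alone, whose conservation laws hold only on shell. In MMG the third-way coupling $\alpha$ becomes a true parameter of the Carrollian theory. At vanishing cosmological parameter the number $(2+\sigma\alpha)(12+11\sigma\alpha)/(1+\sigma\alpha)$ is invariant under all covariant perturbative field redefinitions, including nonlinear ones with derivatives.
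\end{abstract}

\section{Introduction}\label{intro}

Many theories of a massive graviton in three dimensions have a Chern--Simons-like Lagrangian, built from $N$ Lorentz-vector one-forms called flavors \cite{Hohm,CSlike}. Topologically massive gravity (TMG) \cite{DJT} has three flavors, and new and general massive gravity \cite{NMG} have four. Minimal massive gravity (MMG) \cite{MMG} deforms TMG by a coupling $\alpha$. Its metric equation is \emph{third-way consistent} \cite{thirdway}, meaning that its divergence vanishes only as a consequence of the equation itself. MMG begins an infinite sequence of such equations \cite{EMG,DGRS,DOS,CDHR}.

Dedeo\u{g}lu, Sar{\i}o\u{g}lu and Zorba \cite{DSZ} recently took a Carroll limit of MMG. Of the two standard limits, electric and magnetic \cite{HSR}, theirs is the magnetic one. They found a first-order closure condition, but no local degree of freedom, and they showed that a linear redefinition removes $\alpha$. They left several questions open. Does the same happen for $N\geq4$? Does an electric Carrollian MMG exist? Can third-way consistency be stated for the Carroll geometry, with the auxiliary fields eliminated?

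This paper answers these three questions. We obtain the following results.
\begin{enumerate}
\item For every $N$, the magnetic limit with the weights of \cite{DSZ} is generically a Carroll Chern--Simons theory plus decoupled auxiliary fields. The equivalence holds off shell, which strengthens \cite{DSZ} already at $N=3$.
\item Every Chern--Simons-like model has an electric limit. For the models of Section~\ref{models} it has $N-2$ local degrees of freedom on regular backgrounds. The graviton masses reappear as frequencies.
\item Every member of the third-way tower gives a third-way consistent equation for the Carroll geometry. For MMG we write it out in full.
\item The electric limit loses no coupling to linear redefinitions. For MMG we also give two obstructions to removing $\alpha$ by nonlinear redefinitions with derivatives, one global and one perturbative.
\end{enumerate}

Several ingredients come from earlier work. Our electric scaling and boost transformations extend those found for Einstein--Cartan gravity by Pekar, P\'erez and Salgado-Rebolledo \cite{PPS}. Their action in three dimensions is the case $N=2$. The Carrollian Cotton tensors and their conservation laws were obtained in \cite{Cotton}, and the leading ones appear in our equations at $\alpha=0$. Carroll limits of four-dimensional quadratic gravity were studied in \cite{TK}. All of those theories have an action for the geometry alone. Our constraint analysis follows the relativistic strategy of \cite{Hohm,CSlike}.

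Section~\ref{models} defines the models. Sections~\ref{magnetic} and \ref{electric} take the two limits, and Section~\ref{dirac} counts the electric degrees of freedom. Section~\ref{third} treats third-way consistency, and Section~\ref{coupling} the coupling $\alpha$. Section~\ref{concl} lists what remains open.

\emph{Conventions.} The signature is $(-,+,+)$, with $\epsilon_{012}=\epsilon_{12}=1$. Wedge products are implicit, and Lagrangians are compared up to exact forms. Frames are invertible, and all statements concern the classical bulk theory. Internal spatial indices are $i,j$ and spatial coordinate indices are $K,L$. We write a Lorentz vector as a pair $(U_t,U)$, where $U_t$ is the upper time component and $U=U_1+iU_2$. Then
\begin{equation}\label{cross}
\mathtt U\cdot\mathtt V=-U_tV_t+\re(\bar UV)\,,\qquad
\mathtt U\times\mathtt V=\big(-\im(\bar UV),\;iU_tV-iUV_t\big)\,.
\end{equation}

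\section{Chern--Simons-like models and their flavor algebra}\label{models}

The general Lagrangian is \cite{CSlike}
\begin{equation}\label{CSL}
L=\tfrac12\,g_{rs}\,\ta^r\cdot d\ta^s+\tfrac16\,f_{rst}\,\ta^r\cdot\ta^s\times\ta^t\,,
\qquad r,s,t=0,\dots,N-1\,,
\end{equation}
with $g$ and $f$ symmetric and $g$ invertible. Here $\ta^0=\te$ is the dreibein and $\ta^1$ is the Lorentz connection. The other flavors are labeled by $I,J=2,\dots,N-1$.

Let $V$ be the flavor space, with basis $X_r$. It carries the commutative product $X_rX_s=f^t{}_{rs}X_t$. Multiplication by $x$ is a $g$-symmetric operator $M_x$, and $M_r$ stands for $M_{X_r}$. Local Lorentz invariance says that $f_{1rs}=g_{rs}$, so $X_1=\one$ is the unit. With $\ta=\ta^rX_r$ the field equation is $d\ta+\frac12\ta\times\ta=0$.

We call a model with $N\geq3$ \emph{admissible} if it has two properties.
\begin{itemize}
\item[(i)] For $k\leq N-2$, component $k$ of the field equation has the form
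\begin{equation}\label{triangular}
d\ta^k+\te\times\ta^{k+1}+(\text{terms quadratic in }\ta^0,\dots,\ta^k)=0\,.
\end{equation}
\item[(ii)] $[M_r,M_s]=0$ for all $r,s\geq1$.
\end{itemize}
The map $\mathtt u\mapsto\te\times\mathtt u$ from one-forms to two-forms is invertible. Property (i) therefore expresses each flavor in turn through the dreibein, and the last equation becomes the metric equation.

We shall need one algebraic fact. \emph{In an admissible model, only the multiples of $\one$ are annihilated by all commutators $[M_r,M_s]$.} Let $y$ be such a vector. By \eqref{triangular}, component $0$ of $[M_0,M_2]y$ equals $y^0$, so $y^0=0$. For any $x$ with $x^0=0$, property (ii) gives $[M_0,M_y]x=[M_0,M_x]y=0$. The antisymmetric operator $[M_0,M_y]$ thus vanishes on a hyperplane, and so it is zero. Subtract $y^1\one$ from $y$, and suppose that the first non-zero component left is $y^k$, with $k\geq2$. By \eqref{triangular}, component $k-2$ of $[M_0,M_y]X_0$ equals $y^k$, which is a contradiction.

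\subsection{Two towers}\label{towers}

The \emph{standard tower} $L^{\rm st}_N$ consists of models of the type constructed in \cite{ABM}. Its flavor data are
\begin{equation}\label{hankel}
g_{rs}=\ell_{r+s}\,,\qquad f_{rst}=\ell_{r+s+t-1}\,,\qquad
\ell_{N-1}\neq0\,,\qquad \ell_k=0\ \text{ for }k\geq N\,.
\end{equation}
Then $X_rX_s=X_{r+s-1}$ unless $r=s=0$, with $X_k=0$ for $k\geq N$. This gives (i). It also gives (ii), since $M_r=T^{r-1}$ for $r\geq1$, where $TX_s=X_{s+1}$. After constant linear shifts of the flavors, $N=3$ is TMG and $N=4$ is general massive gravity.

The \emph{third-way tower} is obtained by the construction of Deger, Geiller, Rosseel and Samtleben \cite{DGRS}. One adds a second Lorentz connection $\varpi$,
\begin{equation}\label{tower3}
L^{\rm 3rd}_N=L^{\rm st}_{N-1}+\frac{\nu}{2}\,\te\cdot D(\varpi)\te
+\frac{\kappa}{2}\,\varpi\cdot\Big(d\varpi+\frac13\varpi\times\varpi\Big)\,,\qquad \nu\kappa\neq0\,.
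\end{equation}
For $N=3$ this gives MMG, and for $N=4$ it contains the exotic massive gravities \cite{DGRS}. For $N=5$ it is the model of \cite{CDHR}.

The equations of $L^{\rm st}_{N-1}$ are unchanged, except for the last. That one gains $\nu'\,\te\times(\varpi-\ta^1)$, with $\nu'=\nu/\ell_{N-2}$, and a multiple of $\te\times\te$. The new equation is
\begin{equation}\label{Erel}
\tE:=\tR(\varpi)+\frac{\nu}{2\kappa}\,\te\times\te=0\,.
\end{equation}
So (i) holds with $\ta^{N-1}=\nu'(\varpi-\ta^1)$. To check (ii), use the basis $X_0,\dots,X_{N-2},X_\varpi$ dual to $\ta^0,\dots,\ta^{N-2},\varpi$, and put $TX_\varpi=0$. The operator $M_\varpi$ sends $X_0$ to $\nu'X_{N-2}$, fixes $X_\varpi$ and annihilates the other basis vectors. Hence $TM_\varpi=M_\varpi T=0$. The operators in (ii) are combinations of the identity, $M_\varpi$ and powers of $T$, so they commute.

\subsection{MMG}

The Lagrangian of \cite{MMG}, with $\sigma=\pm1$, is
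\begin{equation}\label{mmg}
L=-\sigma\,\te\cdot\tR(\mathtt w)+\frac{\Lambda_0}{6}\,\te\cdot\te\times\te+\mathtt h\cdot D(\mathtt w)\te
+\frac1{2\mu}\,\mathtt w\cdot\Big(d\mathtt w+\frac13\mathtt w\times\mathtt w\Big)
+\frac\alpha2\,\te\cdot\mathtt h\times\mathtt h\,.
\end{equation}
As in \cite{DSZ} we assume $q:=\mu(1+\sigma\alpha)\neq0$. Set $\tO=\mathtt w+\alpha\mathtt h$ and $\tS=(q^2/\mu)\mathtt h+s_0\te$, where $s_0=\alpha\Lambda_0/2$. With $D$ and $\tR$ built from $\tO$, the field equations become
\begin{equation}\label{abc}
D\te=0\,,\qquad \tR+\te\times\tS=0\,,\qquad
D\tS+\frac a2\,\tS\times\tS+b\,\te\times\tS+\frac c2\,\te\times\te=0\,,
\end{equation}
where
\begin{equation}\label{abcdef}
a=-\frac{\alpha\mu}{q^2}\,,\quad b=\sigma q-as_0\,,\quad c=q\Lambda_0+as_0^2\,,\qquad
\delta:=b^2-ac=q^2+\alpha\Lambda_0\,.
\end{equation}
The model is admissible, and TMG is the case $a=0$. A maximally symmetric vacuum has $\tS=p\,\te$ with $ap^2+2bp+c=0$. The condition $\delta>0$ therefore says that such vacua exist and have not merged.

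\section{The magnetic limit for $N$ flavors}\label{magnetic}

Admissibility is not needed in this section. We take the weights of \cite{DSZ},
\begin{equation}\label{magw}
\te=(\tau/\rho,\;e)\,,\qquad \ta^r=(A^r,\;z^r/\rho)\quad(r\geq1)\,.
\end{equation}
Couplings of terms with an odd number of dreibeins are multiplied by $\rho$, and the others are held fixed. For \eqref{mmg} this is the contraction of \cite{DSZ}. As $\rho\to\infty$ the Lagrangian tends to
\begin{align}\label{Lmag}
L_{\rm mag}={}&-\tfrac12g_{rs}A^rdA^s-g_{0r}A^rd\tau+g_{0r}z^r_i\,de_i+\tfrac12g_{00}\,e_i\,de_i\nn\\
&+f_{000}\,\tau e_1e_2+f_{00r}A^re_1e_2+G_{rs}\,\epsilon_{ij}A^re_iz^s_j\,,
\end{align}
with sums over $r,s\geq1$ and $G_{rs}:=f_{0rs}$. We assume $\det G\neq0$ and $g_{01}\neq0$. For MMG, $\det G=-q/\mu$, so this is the genericity assumption of \cite{DSZ}.

Write $\omega=A^1$. Apart from the last term of \eqref{Lmag}, the fields $A^I$ occur in the combination $A^IW_I$, where
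\begin{equation}
W_I=f_{00I}\,e_1e_2-g_{0I}\,d\tau-g_{1I}\,d\omega-\tfrac12g_{IJ}\,dA^J=:W_{I0}\,e_1e_2+W_{Ij}\,\tau e_j\,.
\end{equation}
Trade the fields $z^r_i$ for
\begin{equation}\label{magredef}
\Pi_i=G_{1s}z^s_i+\tfrac12g_{00}e_i\,,\qquad
y_{Ii}=G_{Is}z^s_i+\tfrac12W_{I0}\,e_i+\epsilon_{ij}W_{Ij}\,\tau\,.
\end{equation}
This redefinition has a local inverse, because $G$ is invertible and $W_I$ does not contain the $z^r$. The last two terms of $y_{Ii}$ contribute exactly $W_I$ to $\epsilon_{ij}e_iy_{Ij}$. Using $G_{1s}=g_{0s}$ and $f_{001}=g_{00}$, we obtain
\begin{equation}\label{collapse}
\boxed{\;L_{\rm mag}=-g_{01}\,\tau d\omega+\Pi_i\,(de_i-\epsilon_{ij}\omega e_j)+f_{000}\,\tau e_1e_2
-\tfrac12g_{11}\,\omega d\omega+\epsilon_{ij}A^Ie_iy_{Ij}\,.\;}
\end{equation}

The first four terms are the (anti-)de~Sitter--Carroll Chern--Simons Lagrangian \cite{MPS}, exotic term included. The form used in Section~9 of \cite{DSZ} follows on rescaling $\Pi_i$ and shifting it by a multiple of $e_i$. The last term pairs $A^I$ with the arbitrary two-form $\epsilon_{ij}e_iy_{Ij}$, and their equations set both to zero. The other three components of each $y_{Ii}$ drop out.

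The magnetic limit thus has no local degrees of freedom for any $N$, and it retains at most the three couplings $g_{01}$, $g_{11}$ and $f_{000}$. In \cite{DSZ} the reduction to Chern--Simons form was found on the maximally symmetric branch. It extends off shell because \eqref{magredef} is allowed to contain the inverse frame. In particular the magnetic equations for the geometry follow from an action from which the auxiliary fields have been removed.

\section{The electric limit}\label{electric}

Now give every flavor the same weights, and hold all couplings fixed,
\begin{equation}\label{elw}
\ta^r=(A^r,\;\rho z^r)\,,\qquad \tau:=A^0\,,\qquad e:=z^0\,.
\end{equation}
The metric is $\rho^2(e\bar e-\rho^{-2}\tau^2)$, so the light cones close at the same rate as in \eqref{magw}. Substitution into \eqref{CSL} gives $\rho^{-2}L=L_{\rm el}-\frac12\rho^{-2}g_{rs}A^rdA^s$, with
\begin{equation}\label{Lel}
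\boxed{\;L_{\rm el}=\tfrac12\,g_{rs}\,z^r_i\,dz^s_i+\tfrac12\,f_{rst}\,\epsilon_{ij}A^rz^s_iz^t_j\,.\;}
\end{equation}
The limit therefore exists for every model. In terms of the flavor product its field equations are
\begin{equation}\label{eleom}
dz+iAz=0\,,\qquad \bar zz=0\,.
\end{equation}
At finite $\rho$ the first equation is the same, and the second reads $\bar zz=2i\rho^{-2}dA$.

Besides diffeomorphisms, \eqref{Lel} has local rotations and Carroll boosts,
\begin{equation}\label{sym}
\delta z=-i\lambda z\,,\qquad \delta A=d\lambda\,\one+\lambda_iz_i\,.
\end{equation}
Rotation invariance follows from $f_{1rs}=g_{rs}$. A boost changes $L_{\rm el}$ by a contraction of $f_{rst}z^r_kz^s_iz^t_j$. That expression is totally antisymmetric in three two-valued indices, so it vanishes.

Let $v$ be the vector field with $\tau(v)=1$ and $e(v)=0$, and let $\gamma=e_i\otimes e_i$. The pair $(v,\gamma)$ is invariant under \eqref{sym}. It is the Carroll geometry, and $\mathcal K=\frac12\mathcal L_v\gamma$ is its extrinsic curvature.

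\section{Hamiltonian analysis}\label{dirac}

From now on the model is admissible. Choose slices transverse to $v$, and parametrize the $dt$ components of $z^r$ and $A^r$ as
\begin{equation}
\beta^Kz^r_K+\zeta^r\,,\qquad \beta^KA^r_K+n^r\,,\qquad\text{with }\zeta^0=0\,.
\end{equation}
Here $\beta^K$ is the shift and $n^0\neq0$ is the lapse. For an operator $O$ on $V$ define the density
\begin{equation}
\langle O\rangle:=\frac1{2i}\,\epsilon^{KL}g(\bar z_K,Oz_L)\,.
\end{equation}
The Lagrangian density is then
\begin{equation}\label{canon}
\mathcal L=-\tfrac12\epsilon^{KL}g_{rs}z^r_{iK}\partial_tz^s_{iL}+n^r\phi_r+\beta^K\mathcal P_K
+\re\,g\big(\bar\zeta,(dz+iAz)_{12}\big)\,,
\end{equation}
where $\phi_r=\langle M_r\rangle$ and $\mathcal P_K=g_{rs}z^r_{iK}(dz^s_i)_{12}$. The cubic terms in $\mathcal P_K$ cancel because a three-form vanishes on a slice.

The spatial components $A_K$ occur only in the last term. Their equation is $\bar\zeta z_K=\bar z_K\zeta$. Suppose that $\zeta^0=\dots=\zeta^k=0$. By (i), component $k$ of this equation is $\bar\zeta^{k+1}e_K=\zeta^{k+1}\bar e_K$, which forces $\zeta^{k+1}=0$. Hence $\zeta=0$.

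The linear map acting on $\zeta$ is thus injective, so its transpose is onto. The $2N-2$ real equations from varying $\zeta$ can therefore always be solved algebraically for the $2N$ components $A_K$. The two free functions are the boosts \eqref{sym}. So $\zeta$ and $A_K$ are auxiliary, and the last term of \eqref{canon} can be dropped.

\subsection{The number of degrees of freedom}

The phase space now has the $4N$ coordinates $z^r_{iK}$ per point, and its symplectic form is non-degenerate. The constraints $\mathcal P_K$ generate spatial diffeomorphisms. They are first class, since all other constraints are scalar densities. At zero shift the evolution is
\begin{equation}\label{evol}
\partial_tz_K=-i\,n^rM_rz_K\,,\qquad \partial_t\langle O\rangle=i\,n^r\big\langle[M_r,O]\big\rangle\,.
\end{equation}
No spatial derivative appears, as expected of an electric theory.

By (ii) the constraints $\phi_r$ with $r\geq1$ commute with one another. Equation \eqref{evol} gives $\partial_t\phi_1=0$ and
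\begin{equation}
\partial_t\phi_I=n^0\psi_I\,,\qquad \partial_t\phi_0=-n^I\psi_I\,,\qquad
\psi_I:=i\big\langle[M_0,M_I]\big\rangle\,.
\end{equation}
Since the lapse is non-zero, the $\psi_I$ are $N-2$ secondary constraints. Their preservation requires
\begin{equation}\label{Delta}
\Delta_{IJ}\,n^J+n^0\big\langle[M_0,[M_I,M_0]]\big\rangle=0\,,\qquad
\Delta_{IJ}:=\big\langle[M_J,[M_I,M_0]]\big\rangle\,.
\end{equation}
We call a background \emph{regular} where $\det\Delta\neq0$ and $\mathcal K\neq0$.

On a regular background \eqref{Delta} fixes the multipliers $n^I$, and the Dirac algorithm ends. The bracket matrix of $(\phi_I,\psi_I)$ has a vanishing $\phi\phi$ block and the invertible off-diagonal block $\Delta$. These $2(N-2)$ constraints are second class. The four first-class constraints are $\phi_1$, $\mathcal P_K$ and $\phi_0+(n^I/n^0)\phi_I$.

These four are independent. The first rotates the frame, and the others act as $\delta\gamma=2\varepsilon\mathcal K+\mathcal L_\beta\gamma$. For $\mathcal K\neq0$ the symbol of this map is injective at a generic wave vector $k$, since $\mathcal K_{KL}$ has the form $k_{(K}\beta_{L)}$ for at most two directions of $k$. Therefore
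\begin{equation}\label{dof}
\boxed{\;\text{DOF}=\tfrac12\big(4N-2\cdot4-2(N-2)\big)=N-2\,.\;}
\end{equation}
In the gauge $n^0=1$, $n^1=\beta^K=0$, equation \eqref{evol} is an ordinary differential equation at each point. Smooth regular data obeying the constraints thus have a unique local development. The restriction to $\mathcal K\neq0$ is needed already in electric Einstein gravity \cite{lin}.

\subsection{Regular backgrounds and graviton masses}

A maximally symmetric vacuum of the parent has the form $\ta=\tO\,\one+\te\,P$. Here $\tO$ is torsion free, $P^0=1$ and $P^2=-\Lambda\one$. The operator $M_P$ preserves the span of $\one$ and $P$. Its eigenvalues $m_1,\dots,m_{N-2}$ on the quotient are the graviton masses, since a linearized mode $\mathtt u$ obeys $D\mathtt u+m\,\te\times\mathtt u=0$. We call the vacuum \emph{non-critical} if $m_j(m_j^2+\Lambda)\neq0$ for all $j$.\footnote{Such vacua exist in both towers for every $N$. In \eqref{hankel} any vector can be prescribed for $X_0^2$, because $g(X_0^2,X_k)=\ell_{k-1}$ fixes the lower $\ell_k$ recursively. One can therefore arrange a flat vacuum with $\ta^1=\tO+m\te$ and with the higher flavors of $L^{\rm st}$ equal to zero. In \eqref{tower3} one also takes $\varpi=\tO+\theta\te$ with $\theta^2=-\nu/\kappa$. The product of the masses is $m^{N-2}$ in the first tower, and $\theta m^{N-3}\pm\nu'$ in the second for $N\geq4$. MMG is treated directly in Section~\ref{elmmg}.}

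Let $(\tau,e,\Omega,w)$ solve electric Einstein gravity with this $\Lambda$. Then $A=\Omega\one+\tau P$ and $z=w\one+eP$ solve \eqref{eleom}. Homogeneous Einstein solutions with $\mathcal K\neq0$ exist for every $\Lambda$, since their only constraint is $\det(\gamma^{-1}\mathcal K)=\Lambda$.

To evaluate $\Delta$ on such a solution, replace $M_0$ by $M_P$, which (ii) allows. The term in $\bar ww$ vanishes because commutators annihilate $\one$. The term in $\bar we+\bar ew$ vanishes by the Einstein constraints. What remains is
\begin{equation}
\Delta_{IJ}=2\det(e_{iK})\,g\big(X_JP,[M_I,M_P]P\big)
=-2\det(e_{iK})\,g\big(X_J,\,M_P(M_P^2+\Lambda)X_I\big)\,.
\end{equation}
For a non-critical vacuum the kernel of $M_P(M_P^2+\Lambda)$ is exactly the span of $\one$ and $P$. The $X_I$ span a complement, so $\det\Delta\neq0$. \emph{The count \eqref{dof} therefore holds on an open set containing every Einstein solution with $\mathcal K\neq0$ that belongs to a non-critical vacuum.}

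The modes can be exhibited when $\Lambda=H^2>0$. Take $\tau=dt$, $e=\exp(Ht)\,(dx^1+i\,dx^2)$, $\Omega=0$ and $w=iHe$. Let $M_Px=mx$ with $m$ real, and put $\delta z=xQ\bar e$. The linearization of $\bar zz=0$ is satisfied. The spatial part of the other equation determines a purely spatial $\delta A$, and its temporal part gives
\begin{equation}
Q=Q_0(x^1,x^2)\,\exp\big[-(H+im)t\big]\,,
\end{equation}
with $Q_0$ arbitrary. Each graviton becomes a spin-2 oscillator at each point of space, and its frequency is its mass.

\section{Third-way consistency for the Carroll geometry}\label{third}

Let $(v,\gamma)$ be any Carroll geometry, not necessarily a solution. Locally a boost sets $\tau=dt$. The torsion-free connection of $(\tau,\rho e)$ is then $(\Omega,\rho w)$, with $\Omega$ and $w$ independent of $\rho$ and
\begin{equation}\label{Hxi}
\mathcal De:=de+i\Omega e=\tau\,(He+\xi\bar e)\,,\qquad w=i\,(He+\xi\bar e)\,.
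\end{equation}
The real expansion $H$ and the complex shear $\xi$ are the components of $\mathcal K$. We expand rotation-covariant derivatives as $\mathcal DF=\dot F\,\tau+\partial F\,e+\bar\partial F\,\bar e$.

By (i), the first $N-1$ components of \eqref{eleom} express all other fields through the frame. At finite $\rho$ the same recursion gives polynomials in $\rho^{-2}$. Elimination of the auxiliary fields therefore commutes with the limit.

\subsection{The conservation laws}

Consider the tower \eqref{tower3}, with every equation but \eqref{Erel} solved, and write $\varpi=\tO+\tk$. For every dreibein,
\begin{equation}\label{relid}
\te\cdot\tk=0\,,\qquad \te\times\tE=0\,,\qquad D\tE=-\tk\times\tE\,.
\end{equation}
The first two identities say that $\tk$ and $\tE$ are symmetric tensors, as shown in Section~2.1 of \cite{DGRS}. The third follows from the Bianchi identity of $\varpi$, because $(\tk\times\te)\times\te$ is proportional to $\te\,(\te\cdot\tk)$.

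By \eqref{cross}, the first two identities are solved by
\begin{align}
\tk&=(k_t,\rho k)\,,& k_t&=n_k\tau+\bar r_ke+r_k\bar e\,,& k&=p_ke+\Sigma_k\bar e-2\rho^{-2}r_k\tau\,,\label{kcomp}\\
\tE&=(\cE_t,\rho\,\cE)\,,& \cE_t&=-\rho^2\cH\,e_1e_2+\tau(\bar\cM e+\cM\bar e)\,,&
\cE&=\tau(i\cT e+\cS\bar e)+\cM\,\bar ee\,,\nn
\end{align}
with $n_k$, $p_k$, $\cH$ and $\cT$ real. All coefficients have finite limits. The electric equations for the geometry are
\begin{equation}\label{geomeq}
\cH=\cT=\cS=\cM=0\,.
\end{equation}

The third identity has the components
\begin{equation}
\rho^{-2}d\cE_t=\im\big[(\bar w+\bar k)\,\cE\big]\,,\qquad
\mathcal D\cE+ik_t\,\cE=i(w+k)\,\cE_t\,.
\end{equation}
The last term is finite, since only the $\rho^{-2}$ part of $w+k$ survives the product with $e_1e_2$. Letting $\rho\to\infty$ and using \eqref{Hxi} gives
\begin{equation}\label{laws}
\boxed{\;\begin{aligned}
\dot\cH+2H(\cH-\cT)+2\im(\bar\xi\cS)&=-2\re(\bar\Sigma_k\cS)\,,\\
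\dot\cM+3H\cM-\xi\bar\cM+\partial\cS-i\bar\partial\cT
&=r_k(\cH-\cT)+i(p_k-n_k)\cM-i\Sigma_k\bar\cM-i\bar r_k\cS\,.
\end{aligned}\;}
\end{equation}
These identities hold for every Carroll geometry.

The left-hand sides are the Carrollian energy and momentum conservation laws. To see this, suppose that a covariant action for $(v,\gamma)$ had the variation $\int[\cH\,\delta\tau\,e_1e_2+\re(\delta\bar e\,\cE)]$. Up to a rotation, a diffeomorphism acts as
\begin{equation}
\delta\tau=d\varepsilon_t\,,\qquad
\delta e=\mathcal D\varepsilon+\varepsilon_t(He+\xi\bar e)-\tau(H\varepsilon+\xi\bar\varepsilon)\,.
\end{equation}
After an integration by parts, invariance would make both left-hand sides of \eqref{laws} vanish identically.

The right-hand sides vanish when \eqref{geomeq} holds, but not identically. Indeed, each step of \eqref{triangular} differentiates the coefficient of $\bar e$ once in time. So $\Sigma_k$ is a non-zero constant times the $(N-2)$-th time derivative of $\xi$, plus terms of lower differential order. Likewise $\cS=\dot\Sigma_k$ plus terms of lower order. The highest derivatives in the first right-hand side are those of $-\partial_t|\Sigma_k|^2$, and nothing cancels them.

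Equations \eqref{geomeq} are therefore not the variation of an action for the geometry, and their conservation laws hold by virtue of the equations themselves. This is third-way consistency in the sense of \cite{MMG,thirdway}, for every $N\geq3$.

\subsection{Electric Carrollian MMG}\label{elmmg}

For MMG we take $\tE$ to be the last expression in \eqref{abc}. Then \eqref{relid} holds with $\tk=a\tS$. Expand $\tS$ as in \eqref{kcomp}, with coefficients $p,\Sigma,n,r$. The limit of $\tR+\te\times\tS=0$ gives
\begin{equation}
p=\tfrac12\big(|\xi|^2-H^2\big)\,,\quad \Sigma=-\dot\xi-2H\xi\,,\quad
n=-\dot H-\tfrac12\big(H^2+3|\xi|^2\big)\,,\quad r=\partial\xi-\bar\partial H\,.
\end{equation}
The limit of the last equation of \eqref{abc} then has the components
\begin{equation}\label{mmgeq}
\boxed{\;\begin{aligned}
\cH&=-2\im(\bar\xi\Sigma)+a\big(p^2-|\Sigma|^2\big)+2bp+c\,,\\
\cT&=\im(\bar\xi\Sigma)+(ap+b)\,n+bp+c\,,\\
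\cS&=\dot\Sigma+H\Sigma+(p-n)\,\xi+i(an+b)\,\Sigma\,,\\
\cM&=\bar\partial p-\partial\Sigma+\big[i(ap+b)-H\big]r+(\xi-ia\Sigma)\,\bar r\,.
\end{aligned}\;}
\end{equation}
The right-hand sides of \eqref{laws} are now proportional to $a$. They vanish identically only for TMG. The magnetic closure condition of \cite{DSZ}, in contrast, is present at $\alpha=0$ as well.

The regularity condition is also explicit. The operator $[M_0,M_2]$ is non-zero and antisymmetric, and it annihilates $\one$. So $\psi_2=0$ says that $p$ is real. Its preservation is the equation $\cT=0$, and hence $\Delta_{22}$ is a non-zero multiple of $ap+b$. For $a=0$ this is $\sigma\mu\neq0$. For $a\neq0$, suppose that $ap+b=0$ at some point. Then $\cT=0$ gives $\im(\bar\xi\Sigma)=\delta/a$, and
\begin{equation}\label{nozero}
a\cH=-3\delta-a^2|\Sigma|^2\,.
\end{equation}
This cannot vanish if $\delta>0$. \emph{For $\delta>0$, electric MMG therefore has one local degree of freedom on every solution, wherever $\mathcal K\neq0$.}

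\section{The fate of the third-way coupling}\label{coupling}

The presence of $a$ in \eqref{mmgeq} does not yet show that it cannot be redefined away. We consider three kinds of redefinition.

\subsection{Linear redefinitions}

The redefinition used in \cite{DSZ} is linear with constant coefficients. Let $A'=UA$ and $z'=Wz$ be such a map between two admissible electric models, with $U$ real, $W$ complex and both invertible. Suppose that $L'_{\rm el}$ is a constant multiple of $L_{\rm el}$. The kinetic and cubic terms give
\begin{equation}
W^\dagger g'W\propto g\,,\qquad M'_{Ux}=WM_xW^{-1}\,.
\end{equation}
All commutators of the primed operators then annihilate $W\one$. By Section~\ref{models}, $W\one=\lambda\one'$ for some number $\lambda$. Acting on $\one'$ with the second relation gives $W=\lambda U$. So $U$ preserves the product, and it preserves $g$ up to a factor. Thus \emph{two admissible electric models are linearly equivalent if and only if their parents are}, up to the normalization of the action.

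For MMG, take $x=x^0X_0+x^2X_2$. The cubic form $\det(\one,x,xx)$ on $V/\mathbb R\one$ is proportional to $x^0\,[c\,(x^0)^2+2b\,x^0x^2+a\,(x^2)^2]$. It has a repeated factor for TMG and none for $a\delta\neq0$. In the latter case no linear redefinition gives electric TMG.

\subsection{Local redefinitions defined on all solutions}\label{global}

Next allow any covariant map between the solutions $(v,\gamma)$ of two theories that depends continuously on finitely many derivatives and has an inverse of the same kind. It need not preserve the action. Call a solution \emph{homogeneous} if it is invariant under translations of $x^K$ and under $x^K\to-x^K$. By covariance, the map and its inverse preserve homogeneity.

In TMG a homogeneous solution is fixed locally, up to coordinates, by a point $(H,\xi,\Sigma)\in\mathbb R^5$ on the quadric
\begin{equation}
-2\im(\bar\xi\Sigma)+b\big(|\xi|^2-H^2\big)+c=0\,.
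\end{equation}
The quadratic form has signature $(2,3)$ or $(3,2)$, so the quadric is connected. In MMG with $a\neq0$ and $\delta>0$, the scalar $ap+b$ never vanishes, by \eqref{nozero}. It would therefore have a single sign on the image of the quadric. But
\begin{equation}
a\cH=(ap+b)^2-\delta+|\xi|^2-|a\Sigma+i\xi|^2\,.
\end{equation}
For any $p$ one can take $|\xi|$ large, put $H^2=|\xi|^2-2p$ and solve $\cH=0$ for $\Sigma$. Both signs of $ap+b$ thus occur. \emph{For $\alpha\neq0$ and $\delta>0$, no such map relates electric MMG to any electric TMG.}

\subsection{Perturbative redefinitions}\label{pert}

The last argument does not exclude an equivalence near one vacuum. We therefore set $\Lambda_0=0$ and consider covariant maps given by formal power series about the flat vacuum $\tS=0$. Each order is local, but may contain any number of derivatives. The map must take the flat vacuum to the flat vacuum and solutions to solutions, and it must have an inverse of the same kind. We show that
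\begin{equation}\label{invariant}
\boxed{\;\mathcal I=\frac{(2+\sigma\alpha)(12+11\sigma\alpha)}{1+\sigma\alpha}\;}
\end{equation}
is the same for any two theories so related. We first put the homogeneous dynamics in normal form, then extract $\mathcal I$ as a residue, and finally prove its invariance.

\paragraph{The normal form.}
Here $c=0$. The rescaling $(\te,\tS)\to(b\te,\tS/b)$ sets $b=1$ and replaces $a$ by $ab$. So in this subsection
\begin{equation}\label{adef}
a=-\frac{\sigma\alpha}{1+\sigma\alpha}\neq-1\,.
\end{equation}
In terms of $\hat\te=\te-\tS$ and $\hat\tO=\tO-\tS$, equations \eqref{abc} read
\begin{equation}
\hat D\hat\te=\tfrac{a+2}2\,\tS\times\tS\,,\qquad
\hat\tR=\tfrac{a+1}2\,\tS\times\tS\,,\qquad
\hat D\tS=-\hat\te\times\tS-\tfrac{a+4}2\,\tS\times\tS\,.
\end{equation}
We now refer all components and time derivatives to the hatted frame and connection. On a homogeneous solution put $\tS=(n\hat\tau,\rho s)$ and
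\begin{equation}
\hat w=(u+iH)\,\hat e+i\xi\,\bar{\hat e}\,,\qquad s=\chi\,\hat e+Q\,\bar{\hat e}\,.
\end{equation}
Here $u$ and $H$ are real, and $\chi$ is real by the secondary constraint. Let $I=|Q|^2$, $J=|\xi|^2$, $Z=\bar\xi Q$ and $Y=\im Z$. Equations \eqref{eleom} become
\begin{gather}
2u=(a+2)(\chi^2-I)\,,\qquad 2(1+u)\chi=2Y-(a+4)(\chi^2-I)\,,\label{alg}\\
J=H^2+u^2-(a+1)(\chi^2-I)\,,\label{cone}\\
\dot{\hat e}=-i\hat w+i(a+2)ns\,,\quad \dot{\hat w}=i(a+1)ns\,,\quad
\dot s=-is-in\big[\hat e+\hat w+(a+4)s\big]\,.\label{ode}
\end{gather}

Let $O_k$ denote terms of degree at least $k$ in $(H,\xi,Q)$. Equations \eqref{alg} fix $u$ and $\chi$. The imaginary part of the $\hat e$ component of the last equation in \eqref{ode} fixes $n$. Up to $O_4$,
\begin{equation}
u=-\tfrac{a+2}2\,I\,,\qquad \chi=Y+\tfrac{a+4}2\,I\,,\qquad n=-\chi-Y\,.
\end{equation}
The other components of \eqref{ode}, with \eqref{cone} used in $\dot H$, give up to $O_5$
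\begin{align}
\dot H&=-2H^2-(a+1)I+\big[(a+2)n-(a+1)\chi\big]Y\,,\nn\\
\dot\xi&=-2H\xi+\big[a+1-i(a+2)H\big]nQ\,,\\
\dot Q&=-(i+H)Q+(n-\chi)\xi-i\big[u+(a+4)n\big]Q\,.\nn
\end{align}

The linear part is the generator $\Theta$ of phase rotations of $Q$. By the Poincar\'e--Dulac theorem \cite{IY}, a formal rotation-covariant change of variables makes the system commute with $\Theta$. The quadratic part already does so. Removing the non-resonant cubic terms therefore changes only quartic terms of zero average. Through quartic order the normal form is simply the average over the phase of $Q$,
\begin{align}\label{nf}
\dot H&=-2H^2-(a+1)I-\tfrac12(3a+5)IJ\,,\nn\\
\dot\xi&=-\big[2H+(a+2)HI+i(a+1)I\big]\xi\,,\\
\dot Q&=-\big[H+i\big(1-\tfrac32J-\tfrac12(a^2+9a+18)I\big)\big]Q\,.\nn
\end{align}
An ideal preserved by a formal vector field is preserved by its semisimple part. The constraint \eqref{cone} may thus be replaced by its average, which expresses $J$ as a series $J=H^2+(a+1)I+O_4$.

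\paragraph{The residue.}
By \eqref{nf} the phase $\varphi=-\arg Z$ advances at the rate
\begin{equation}
\dot\varphi=1-\tfrac32H^2-\tfrac12(a^2+14a+23)I+O_4\,.
\end{equation}
Using $\varphi$ as time leaves a formal vector field in the $(H,I)$ plane,
\begin{equation}\label{planar}
\frac{dH}{d\varphi}=\mathsf A(H)+I\,\mathsf B(H)+O(I^2)\,,\qquad
\frac{dI}{d\varphi}=I\,\mathsf C(H)+O(I^2)\,,
\end{equation}
where
\begin{gather}
\mathsf A=-2H^2-3H^4+O(H^5)\,,\qquad \mathsf C=-2H-3H^3+O(H^4)\,,\nn\\
\mathsf B=-(a+1)-(a^2+17a+27)H^2+O(H^3)\,.\label{ABC}
\end{gather}
Let $\mathsf F(H)$ solve $\mathsf A\mathsf F'=\mathsf C\mathsf F$, normalized by $\mathsf F\mathsf B=H+O(H^2)$. Then $\mathsf F$ is proportional to $H+O(H^4)$, and
\begin{equation}\label{res}
4\operatorname*{Res}_{H=0}\frac{\mathsf F\,\mathsf B}{\mathsf A^2}\,dH
=\frac{a^2+17a+27}{a+1}-3=\frac{(a+2)(a+12)}{a+1}\,.
\end{equation}
By \eqref{adef} this is $\mathcal I$.

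\paragraph{Invariance.}
Let $\mathcal R$ be the ring of rotation-invariant formal series in $(H,\xi,Q)$, modulo the constraint. It is generated by $H,I,Z,\bar Z$, with $Z\bar Z=IJ$. It is the completed ring of local scalars of homogeneous solutions. On such solutions the symmetry forces $v\propto\partial_t$. An equivalence of two theories therefore identifies their rings, and it identifies their evolution vector fields up to an invertible factor.

In each theory write $d/d\varphi=\mathcal X=\Theta+\mathcal Y$. This is the Jordan decomposition into commuting semisimple and nilpotent parts. The kernel of $\Theta$ is $\mathbb R[[H,I]]$, and there $\mathcal Y$ acts as \eqref{planar}. We have $\mathcal X_1=f\mathcal X_2$, and we first show that the planar fields are conjugate up to sign.

For a vector field $\mathcal W$ and a series $h$ without constant term, flowing each point along $\mathcal W$ for the time $h$ conjugates $\mathcal W/(1+\mathcal Wh)$ to $\mathcal W$. Now $\mathcal X_2$ is invertible on the image of $\Theta_2$. So $1/f=f_0+\mathcal X_2h$ with $\Theta_2f_0=0$. Taking $\mathcal W=\mathcal X_2/f_0$, we may assume that $\Theta_2f=0$.

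The semisimple part of $f\mathcal X_2$ is then $f(0)\Theta_2$. Uniqueness of the Jordan decomposition and comparison of spectra give $\Theta_1=\pm\Theta_2$. Hence $Z_1$ equals $Z_2$ or $\bar Z_2$ times an invertible complex series in $(H,I)$. So $\varphi_1=\pm\varphi_2+h'(H,I)$ up to a constant, and $1/f=\pm1+\mathcal Y_2h'$. A second flow of the same kind conjugates the planar field $\mathcal Y_1$ to $\pm\mathcal Y_2$. The sign is immaterial, since $H\to-H$ restores all the displayed terms of \eqref{ABC}.

The conjugacy preserves the ideal generated by $Z\bar Z=IJ$. It cannot exchange the invariant curves $I=0$ and $J=0$. To see this, use the Camacho--Sad index of a curve \cite{IY}, which is the residue along it of its transverse growth rate times $d\varphi$. On $I=0$ this one-form is $(-2H)\,dH/(-2H^2)$ at leading order, and the index is $1$. On $J=0$ it is $(-4H)\,dH/(-H^2)$, and the index is $4$.

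To first order in $I$, the conjugacy is therefore composed of three kinds of map.
\begin{itemize}
\item The map $H\to l(H)$ has $l'(0)=1$, because $\mathsf A$ starts with $-2H^2$ in both theories. It preserves the one-form in \eqref{res} and its normalization.
\item The map $I\to I\,l(H)$ leaves $\mathsf A$ and $\mathsf F\mathsf B$ unchanged.
\item The map $H\to H+I\,l(H)$ adds $\mathsf Al'+\mathsf Cl-\mathsf A'l$ to $\mathsf B$. This leaves $\mathsf B(0)$ fixed, and changes the one-form by the exact form $d(\mathsf Fl/\mathsf A)$.
\end{itemize}
None of them changes the residue. This proves the invariance of \eqref{invariant}.

The function $\mathcal I$ takes each value at most twice as $\sigma\alpha$ varies. Electric MMG thus contains a continuum of perturbatively inequivalent theories. The TMG value $\mathcal I=24$ recurs only at $\sigma\alpha=-10/11$. There this invariant is inconclusive, although the obstruction of Section~\ref{global} still applies.

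\section{Conclusions and outlook}\label{concl}

The fate of third-way consistency depends on which Carroll limit is taken. In the magnetic limit the loss found in \cite{DSZ} is general. By \eqref{collapse}, a generic model with any number of flavors reduces to a Carroll Chern--Simons theory with at most three couplings. In the electric limit an admissible model has $N-2$ local degrees of freedom on regular backgrounds, and it determines its parent. Third-way consistency holds there for the geometry itself, in the form \eqref{laws}. In MMG the coupling responsible for it is detected by the invariant \eqref{invariant}.

Several questions remain. The magnetic result uses the weights \eqref{magw}, and limits in which some auxiliary flavors scale like the dreibein may behave differently. The electric count does not cover backgrounds with $\det\Delta=0$, which we have excluded completely only for MMG with $\delta>0$. Higher orders of the normal form might separate the pairs of couplings that share a value of $\mathcal I$. We have not studied the boundary charges of the electric theories, or the Galilean limit.

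\begin{thebibliography}{99}

\bibitem{Hohm} O.~Hohm, A.~Routh, P.~K.~Townsend and B.~Zhang, \emph{On the Hamiltonian form of 3D massive gravity}, arXiv:1208.0038.

\bibitem{CSlike} E.~Bergshoeff, O.~Hohm, W.~Merbis, A.~J.~Routh and P.~K.~Townsend, \emph{Chern--Simons-like gravity theories}, arXiv:1402.1688.

\bibitem{DJT} S.~Deser, R.~Jackiw and S.~Templeton, \emph{Topologically massive gauge theories}, Annals Phys.\ \textbf{140} (1982) 372.

\bibitem{NMG} E.~Bergshoeff, O.~Hohm and P.~K.~Townsend, \emph{Massive gravity in three dimensions}, arXiv:0901.1766.

\bibitem{MMG} E.~Bergshoeff, O.~Hohm, W.~Merbis, A.~J.~Routh and P.~K.~Townsend, \emph{Minimal massive 3D gravity}, arXiv:1404.2867.

\bibitem{thirdway} E.~Bergshoeff, W.~Merbis, A.~J.~Routh and P.~K.~Townsend, \emph{The third way to 3D gravity}, arXiv:1506.05949.

\bibitem{EMG} M.~Ozkan, Y.~Pang and P.~K.~Townsend, \emph{Exotic massive 3D gravity}, arXiv:1806.04179.

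\bibitem{DGRS} N.~S.~Deger, M.~Geiller, J.~Rosseel and H.~Samtleben, \emph{Minimal massive supergravity and new theories of massive gravity}, arXiv:2312.12387.

\bibitem{DOS} B.~Dedeo\u{g}lu, M.~Ozkan and \"O.~Sar{\i}o\u{g}lu, \emph{Chern--Simons-like formulation of 3D MMG-like massive gravity models}, arXiv:2601.03936.

\bibitem{CDHR} M.~Cvitan, N.~S.~Deger, J.~Hammoud and J.~Rosseel, \emph{Third-way extensions of 3D topologically massive and general massive gravities}, arXiv:2612.18484.

\bibitem{DSZ} B.~Dedeo\u{g}lu, \"O.~Sar{\i}o\u{g}lu and U.~Zorba, \emph{Carrollian minimal massive gravity and the fate of third-way consistency}, arXiv:2611.09209.

\bibitem{HSR} M.~Henneaux and P.~Salgado-Rebolledo, \emph{Carroll contractions of Lorentz-invariant theories}, arXiv:2109.06708.

\bibitem{PPS} S.~Pekar, A.~P\'erez and P.~Salgado-Rebolledo, \emph{Cartan-like formulation of electric Carrollian gravity}, arXiv:2406.01665.

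\bibitem{Cotton} O.~Mi\v{s}kovi\'c, R.~Olea, P.~M.~Petropoulos, D.~Rivera-Betancour and K.~Siampos, \emph{Chern--Simons action and the Carrollian Cotton tensors}, arXiv:2310.19929.

\bibitem{TK} P.~Tadros and I.~Kol\'a\v{r}, \emph{Carrollian limit of quadratic gravity}, arXiv:2307.13760.

\bibitem{ABM} H.~R.~Afshar, E.~Bergshoeff and W.~Merbis, \emph{Extended massive gravity in three dimensions}, arXiv:1405.6213.

\bibitem{MPS} J.~Matulich, S.~Prohazka and J.~Salzer, \emph{Limits of three-dimensional gravity and metric kinematical Lie algebras in any dimension}, arXiv:1903.09165.

\bibitem{lin} A.~Bagchi, D.~Grumiller, L.~Montecchio, A.~Shukla and P.~Soni, \emph{Linearization instability in electric Carroll gravity}, arXiv:2612.00131.

\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, \emph{Lectures on Analytic Differential Equations}, Graduate Studies in Mathematics \textbf{86}, American Mathematical Society (2008).

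\end{thebibliography}

\end{document}
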